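\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\DeclareMathOperator{\dimh}{dim_{_{\rm H}}}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\fS}{\mathfrak{S}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\title[Slow points of Gaussian fields]{On the slow points of general Gaussian random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
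We prove a dimension formula for the slow points of an arbitrary H\"older-continuous Gaussian field on a doubling metric space. The first-moment bound is exact as soon as it exceeds the dimension of the sets on which Cameron--Martin functions can be as rough as the field, and this threshold cannot be lowered. No self-similarity, stationarity, local nondeterminism, or representation of the field is assumed. For processes with stationary increments we also find the decay of correlations under which the slow points obey the same formula as those of fractional Brownian motion. The rate is $1/\log\log(1/h)$; at any slower rate there may be no slow points at all. Applications include all self-similar Gaussian fields with stationary increments, the Brownian sheet, the KPZ equation, and Gaussian Fourier series.
\end{abstract}
\maketitle

\section{Introduction}

Fix $H\in(0,1)$ and a compact metric space $(T,d)$, with closed balls $\B(t,r)$. We suppose that $T$ is \emph{doubling}: for some $d_0$, every ball of radius $R$ can be covered by $O((R/r)^{d_0})$ balls of radius $r\le R$. Let $X=\{X(t)\}_{t\in T}$ be a continuous centered Gaussian field such that
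\begin{equation}\label{holder}
\|X(s)-X(t)\|_2\lesssim d(s,t)^H\qquad\forall s,t\in T.
\end{equation}
In order to treat one-sided and two-sided limits together, we also fix closed sets $\Gamma_t\ni t$ such that $t\mapsto\Gamma_t$ is Lipschitz in the Hausdorff metric; for instance, $\Gamma_t=T$. With $0/0=0$, put
\[
Q(t,s)=\frac{X(s)-X(t)}{d(s,t)^H},\qquad
L(t)=\lim_{r\to0^+}\ \sup_{s\in\Gamma_t\cap\B(t,r)}|Q(t,s)|.
\]
We call $t$ a \emph{slow point} if $L(t)<\infty$, and write $\fS(\theta)=\{t:L(t)\le\theta\}$. For a field on $\R^N$ we take $\Gamma_t=t+\mathcal C$, where $\mathcal C$ is a product of factors $\R$, $[0,\infty)$ and $\{0\}$, and restrict everything to a large box $T$. When $N=1$, the choices $\mathcal C=[0,\infty)$ and $\mathcal C=\R$ give the one-sided and the two-sided slow points.

Kahane \cite{K74,K83} discovered that Brownian motion has slow points, after Dvoretzky \cite{Dv} had shown that $\inf L>0$. In the one-sided case $\inf L=1$ \cite{Davis,GP}, and the size of $\fS(\theta)$ is known in detail \cite{Perkins,DP}. Esser and Loosveldt \cite{EL} proved that fractional Brownian motion (fBm) and Gaussian wavelet series have slow points. Khoshnevisan and Lee then studied the stochastic heat equation at time zero \cite{KL2} and fBm \cite{KL3} by means of the boundary-crossing probabilities
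\[
p_\theta(t,r)=\P\{|Q(t,s)|\le\theta\text{ for all $s\in\Gamma_t$ with }r\le d(s,t)\le1\}.
\]
If $X$ is $H$-self-similar with stationary increments, then $p_\theta(t,r)$ does not depend on $t$, and it is supermultiplicative in $r$ by Royen's inequality \cite{Royen}. Hence, as in \cite{KL1},
\begin{equation}\label{BC}
p_\theta(t,r)=r^{\lambda(\theta)+o(1)}\qquad\text{as }r\to0^+.
\end{equation}
For one-sided fBm, $\lambda$ is a decreasing homeomorphism of $(0,\infty)$ \cite{KL1}. The main theorem of \cite{KL3} places $\inf_KL$ between the values of $\lambda^{-1}$ at the lower Minkowski dimension and at the Hausdorff dimension of a compact set $K$.

Each of these works obtains independence from a special structure: the Markov property, an expansion with independent coefficients, or a white-noise integral. Our aim is a theory that needs only the covariance. Lee and Zhang \cite{LZ} recently pursued a similar aim for uniform moduli of continuity and for moduli at fixed points.

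Two deterministic quantities enter the answer. The first is the \emph{first-moment dimension} $D(K,\theta)$ of a nonempty compact set $K\subset T$. It is the infimum of all $\alpha\in\R$ such that, for every $\eps>0$, one can cover $K$ by countably many balls $\B(t_i,r_i)$ with
\[\textstyle
t_i\in K,\qquad 0<r_i\le\eps,\qquad \sum_ir_i^\alpha\,p_\theta(t_i,r_i)\le\eps.
\]
If \eqref{BC} holds uniformly on $K$, then $D(K,\theta)=\dimh K-\lambda(\theta)$.

The second measures long-range dependence. The unit ball $\mathcal K$ of the Cameron--Martin space consists of the functions $f(t)=\E[YX(t)]$ with $\|Y\|_2\le1$. By \eqref{holder} they are uniformly $H$-H\"older. The set where $f$ nearly attains this modulus is
\[\textstyle
\mathcal R(f,r,A)=\bigl\{t\in T:\ \sup_{s\in\B(t,r)}|f(s)-f(t)|\ge r^H|\log r|^{-A}\bigr\}.
\]
Let $\kappa$ be the infimum of all $k\ge0$ such that, for every $A>0$, this set can be covered by $r^{-k-o(1)}$ balls of radius $r$. Let $\bar\kappa$ be the infimum of all $k\ge0$ such that, for every $A>0$, its intersection with any ball of radius $R\in[r,1]$ can be covered by $(R/r)^kr^{-o(1)}$ balls of radius $r$. Here $o(1)\to0$ as $r\to0^+$, uniformly in $f\in\mathcal K$ and in the ball. Note that $\kappa\le\bar\kappa$, and that $\kappa=0$ implies $\bar\kappa=0$.

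Our first theorem applies to every field that satisfies \eqref{holder}.

\begin{theorem}\label{th:main}
For every nonempty compact set $K\subset T$ and every $\theta>0$, the following hold almost surely.
\begin{enumerate}
\item $\dimh(K\cap\fS(\theta))\le D(K,\theta)$, where a negative bound means that the set is empty.
\item If $D(K,\theta)>\bar\kappa$, then $\dimh(K\cap\fS(\theta))=D(K,\theta)$.
\item If $\dimh K>\kappa$, then $K$ contains slow points, and $\dimh(K\cap\fS(\vartheta))\to\dimh K$ as $\vartheta\to\infty$.
\end{enumerate}
\end{theorem}

Very little decorrelation is needed for $\bar\kappa=0$. By Lemma \ref{lem:bessel}, it suffices that for all $a\in(0,1)$ and $A>0$,
\begin{equation}\label{decor}
\sup_{\substack{d(s,t)\le r,\ d(s',t')\le r\\ d(t,t')\ge r^a}}
\bigl|\Cov\bigl(X(s)-X(t),X(s')-X(t')\bigr)\bigr|=o\bigl(r^{2H}|\log r|^{-A}\bigr).
\end{equation}

Neither threshold in Theorem \ref{th:main} can be lowered. Indeed, let $X(t)=B(t_1)$ on $\R^N$, where $B$ is an fBm, and let $\mathcal C=[0,\infty)\times\{0\}^{N-1}$. Then $\kappa=\bar\kappa=N-1$. For $K=[0,1]^N$ we have $D(K,\theta)=N-\lambda(\theta)$, and yet $K\cap\fS(\theta)$ is empty whenever $D(K,\theta)<\bar\kappa$. The set $\{0\}\times[0,1]^{N-1}$ has dimension $\kappa$ and contains no slow point.

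When the increments are stationary, we can replace \eqref{decor} by an optimal condition. It plays for slow points the part that Berman's condition \cite{Berman} plays for extremes.

\begin{theorem}\label{th:univ}
Let $X$ be a continuous centered Gaussian process on $\R$, with stationary increments, such that $\E(|X(h)-X(0)|^2)\sim|h|^{2H}$ as $h\to0$. Let $\mathcal C$ be $\R$ or $[0,\infty)$, let $\lambda$ be the corresponding exponent of fBm, and put
\[
\varrho_a(h)=h^{-2H}\sup_{h^a\le t\le1}\bigl|\Cov\bigl(X(h)-X(0),X(t+h)-X(t)\bigr)\bigr|.
\]
\begin{enumerate}
\item The process $X$ satisfies \eqref{BC} with this $\lambda$.
\item Suppose that $\varrho_a(h)=o(1/\log\log(1/h))$ as $h\to0^+$, for every $a\in(0,1)$. Then for every nonempty compact set $K$ and every $\theta>0$ with $\lambda(\theta)\ne\dimh K$,
\begin{equation}\label{formula}
\dimh(K\cap\fS(\theta))=\dimh K-\lambda(\theta)\qquad\text{a.s.},
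\end{equation}
where a negative value means that the set is empty.
\item If $\omega(h)\to\infty$ as $h\to0^+$, however slowly, then there is such a process that satisfies $\varrho_a(h)=O(\omega(h)/\log\log(1/h))$ for every $a\in(0,1)$ and a.s.\ has no two-sided slow points.
\end{enumerate}
\end{theorem}

We do not know whether the rate in (2) suffices without stationarity of the increments, and we do not treat the critical case $\lambda(\theta)=\dimh K$. Here are three applications of the theorems.

\begin{corollary}\label{cor:ss}
Let $X$ be a continuous centered Gaussian field on $\R^N$ that is $H$-self-similar and has stationary increments. Then its slow points a.s.\ have dimension $N$, and \eqref{formula} holds whenever its right-hand side exceeds $N-1$. If $t\mapsto\E(|X(t)-X(0)|^2)$ is $C^2$ away from the origin, then \eqref{formula} holds whenever its right-hand side is nonzero. The slow points of the $N$-parameter Brownian sheet, and of the fractional Brownian sheet of index $(H,\dots,H)$, also have dimension $N$ a.s.
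\end{corollary}

In particular, one-sided fBm satisfies $\inf_KL=\lambda^{-1}(\dimh K)$ a.s., with $\lambda^{-1}(0)=\infty$. This closes the gap between the two bounds of \cite{KL3}.

\begin{corollary}\label{cor:kpz}
Let $u$ solve $\partial_tu=\partial_x^2u+u\dot W$ on the circle, where $\dot W$ is space-time white noise and $u(0,\cdot)$ is continuous and positive. Define $\fS(\theta)$ for the Hopf--Cole solution $\log u$ of the KPZ equation, using $H=\frac12$ and the metric $|t-t'|^{1/2}+|x-x'|$. Then \eqref{formula} holds, in that metric, for every compact space-time set $K\subset\{t>0\}$ for which its right-hand side is nonzero. Here $\lambda$ is the exponent of the additive stochastic heat equation, and $\lambda(\theta)\to0$ as $\theta\to\infty$.
\end{corollary}

\begin{corollary}\label{cor:fourier}
Let $X(t)=\sum_{k\ge1}a_k(g_k\cos kt+g_k'\sin kt)$, where the $g_k,g_k'$ are independent standard normals and $\sum_{k\ge n}a_k^2=O(n^{-2H})$.
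\begin{enumerate}
\item If $a_k=O(k^{-H-\eps})$ for some $\eps>0$, then the two-sided slow points of $X$ a.s.\ have dimension one.
\item For every positive sequence $\eps_k\to0$, there is such a series with $a_k=O(k^{-H-\eps_k})$ that a.s.\ has no two-sided slow points.
\item If $a_k=k^{-1}\sqrt{(\log k)/\pi}$ for prime $k$ and $a_k=0$ otherwise, then
\[
\inf_{t}\ \limsup_{h\to0^+}h^{-1/2}|X(t+h)-X(t)|=1\qquad\text{a.s.}
\]
\end{enumerate}
\end{corollary}

The proof of Theorem \ref{th:main} uses the second-moment method in the manner of Lyons \cite{Lyons}, and borrows from \cite{KL2,KL3} the use of Royen's inequality to separate scales. The new step is the source of independence. We add a small independent noise to each increment, which changes no value of $L$. Small covariances then imply that even very rare events almost factorize. Finally, the points whose increments correlate with a given increment form a set $\mathcal R(f,r,A)$, so there are few of them. The proof of Theorem \ref{th:univ} uses Gaussian concentration instead of second moments; its spirit is close to sprinkling in Gaussian percolation \cite{Muirhead}.

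Throughout, the probability space is complete, and $f\lesssim g$ means that $f\le cg$ for a constant $c$ that depends only on the quantities held fixed.

\section{Localization}

Call an event \emph{symmetric} if it is a countable intersection of events $\{|Y|\le1\}$, where each $Y$ belongs to the underlying centered Gaussian space. Royen's inequality \cite{Royen} states that $\P(E\cap E')\ge\P(E)\P(E')$ for symmetric events $E$ and $E'$. Anderson's inequality states that adding an independent vector to a centered Gaussian vector cannot increase the probability of a symmetric convex set. For the latter, and for the other standard Gaussian facts below, see \cite{Bog}. Dudley's entropy bound and \eqref{holder} give
\begin{equation}\label{dudley}
\E\sup_{\substack{s,s'\in\B(t,R)\\ d(s,s')\le r}}|X(s)-X(s')|\lesssim r^H\sqrt{\log(2R/r)}\qquad(0<r\le R),
\end{equation}
and also the almost sure modulus of continuity $O(r^H|\log r|^{1/2})$.

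We start with a normal comparison inequality whose error is multiplicative. Related comparisons of determinants appear in Shao \cite{Shao}, and Beliaev and Muirhead \cite[Appendix C]{BM} prove a quasi-independence estimate with an additive error.

\begin{lemma}\label{lem:comp}
Let $U$ and $U'$ be centered Gaussian vectors in $\R^n$ with covariances $\Sigma$ and $\Sigma'$. Suppose that $\Sigma\succeq\operatorname{diag}(\sigma_i^2)$, where all $\sigma_i>0$. Then for every closed symmetric convex set $C$,
\[
\P\{U\in C\}\le\exp\Bigl(\frac12\sum_{i,j}\frac{|\Sigma_{ij}-\Sigma'_{ij}|}{\sigma_i\sigma_j}\Bigr)\P\{U'\in C\}.
\]
\end{lemma}

\begin{proof}
Rescale the coordinates so that all $\sigma_i=1$. Let $\Delta$ be the diagonal matrix with entries $\sum_j|\Sigma_{ij}-\Sigma'_{ij}|$, and let $V$ be centered Gaussian with covariance $\Sigma+\Delta$. Diagonal dominance gives $\Sigma+\Delta\succeq\Sigma'$, so $\P\{V\in C\}\le\P\{U'\in C\}$ by Anderson's inequality. Since $(\Sigma+\Delta)^{-1}\preceq\Sigma^{-1}\preceq I$, the ratio of the density of $U$ to that of $V$ is at most
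\[
\det(I+\Sigma^{-1}\Delta)^{1/2}\le\exp(\tfrac12\operatorname{tr}\Sigma^{-1}\Delta)\le\exp(\tfrac12\operatorname{tr}\Delta).\qedhere
\]
\end{proof}

Define $p_\theta(t,r,R)$ in the same way as $p_\theta(t,r)$, but with $r\le d(s,t)\le R$.

\begin{lemma}\label{lem:one}
There is a function $\Lambda:(0,\infty)\to[0,\infty)$, tending to $0$ at infinity, such that $p_\theta(t,r,R)\ge(r/2R)^{\Lambda(\theta)}$ for all $t\in T$ and $0<r\le R$. Moreover, $D(K,\theta)$ is finite, nondecreasing and continuous in $\theta$.
\end{lemma}

\begin{proof}
Define $\Lambda$ by $2^{-\Lambda(\theta)}=\inf_{t,R}p_\theta(t,R/2,R)$. By \eqref{dudley} and Markov's inequality, $\Lambda(\theta)\to0$ as $\theta\to\infty$. Given $\theta$, choose $\eps$ so that the supremum in \eqref{dudley}, with $r=\eps R$, is at most $\theta R^H/4$ with probability at least $\frac12$. The ball $\B(t,R)$ has an $\eps R$-net of bounded size, and $\P\{|X(s)-X(t)|\le\theta R^H/4\}\gtrsim1$ at each point $s$ of the net. Royen's inequality shows that $\Lambda(\theta)<\infty$. Applied again, to at most $\log_2(2R/r)$ annuli, it gives the bound on $p_\theta$. In particular, $\dimh K-\Lambda(\theta)\le D(K,\theta)\le\dimh K$.

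Gaussian measures are log-concave, so $p_\theta(t,r)$ is log-concave in $\theta$. If $0<\eta<\theta/2$ and $u=4\eta/(\theta+2\eta)$, then
\[
p_{\theta-\eta}(t,r)\ge p_{\theta+\eta}(t,r)^{1-u}p_{\theta/2}(t,r)^u\ge p_{\theta+\eta}(t,r)\,(r/2)^{u\Lambda(\theta/2)}.
\]
Hence $0\le D(K,\theta+\eta)-D(K,\theta-\eta)\le u\Lambda(\theta/2)$.
\end{proof}

Next we discretize the increments and add noise. For $n\ge2$ let $\eps_n=2^{-n}n^{-2/H}$, and let $T_n$ be a maximal $\eps_n$-separated subset of $T$. An \emph{index of level $n$} is a triple $i=(n,x,y)$ with $x,y\in T_n$ and $2^{-n-1}\le d(x,y)\le2^{-n+2}$. Put
\[
W_i=Q(x,y)+\zeta_i/n,
\]
where the $\zeta_i$ are standard normals, independent of each other and of $X$. Let $I_n(t)$ be the set of indices $(n,x,y)$ with $d(x,t)<2\eps_n$ and $d(y,\Gamma_t)<2\eps_n$. By doubling,
\begin{equation}\label{count}
|I_n(t)|\lesssim n^b,\qquad\text{where }b=2d_0/H.
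\end{equation}
Let $c_\Gamma$ be $3$ plus the Lipschitz constant of $t\mapsto\Gamma_t$. The localization error $\mathcal E_n$ is the supremum of $|W_i-Q(z,s)|$ over all $i=(n,x,y)$, $z\in\B(x,c_\Gamma\eps_n)$ and $s\in\B(y,c_\Gamma\eps_n)$.

Fix $\theta>\eta>0$ and consider the symmetric events
\[
\A_t^{m,k}=\{|W_i|\le\theta\ \ \forall i\in I_n(t),\ m\le n\le k\},\qquad G_m=\{\mathcal E_n\le\eta\ \ \forall n\ge m\}.
\]
Let $F^{m,k}$ be the set of $t$ for which $\A_t^{m,k}$ occurs, and let $F^m=\bigcap_kF^{m,k}$. These sets are compact, because each set $\{t:i\in I_n(t)\}$ is open.

\begin{lemma}\label{lem:disc}
Almost surely, $\mathcal E_n\to0$ and $\fS(\theta-\eta)\subset\bigcup_mF^m\subset\fS(\theta)$. There is also an integer $m_0$ such that the following hold whenever $k\ge m\ge m_0$ and $d(z,t)\le\eps_k$:
\begin{enumerate}
\item[(a)] $\P(\A_t^{m,k})\ge\frac12p_{\theta-\eta}(z,r)$ for every $r\le\eps_k$;
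\item[(b)] on $G_m\cap\A_t^{m,k}$, we have $|Q(z,s)|\le\theta+\eta$ for all $s\in\Gamma_z$ with $2^{-k}\le d(z,s)\le2^{-m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $\e^{O(n)}$ indices of level $n$, so the largest of their noise terms is a.s.\ $O(n^{-1/2})$. Replacing $(x,y)$ by $(z,s)$ changes the numerator of $Q$ by $O(2^{-nH}n^{-3/2})$ and the denominator by a factor $1+O(n^{-2})$, while $Q(x,y)=O(\sqrt n)$. Thus $\mathcal E_n\to0$ a.s.

Let $n$ be large and $d(z,t)\le\eps_n$. We make two observations. First, if $i=(n,x,y)\in I_n(t)$, then $d(x,z)\le3\eps_n$ and some $s\in\Gamma_z$ is within $c_\Gamma\eps_n$ of $y$. For this $s$, we have $|W_i-Q(z,s)|\le\mathcal E_n$ and $2^{-n-2}\le d(z,s)\le2^{-n+3}$. Second, if $s\in\Gamma_z$ and $2^{-n}\le d(z,s)\le2^{-n+1}$, choose $s'\in\Gamma_t$ within $(c_\Gamma-3)\eps_n$ of $s$, and choose $x,y\in T_n$ within $\eps_n$ of $t,s'$ respectively. Then $i=(n,x,y)\in I_n(t)$ and $|W_i-Q(z,s)|\le\mathcal E_n$.

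With $z=t$, these observations give the two inclusions. The second one gives (b). By the first, $\A_t^{m,k}$ contains the intersection of $G_m$ with the event that defines $p_{\theta-\eta}(z,r)$. Since $\P(G_m)\to1$, Royen's inequality gives (a).
\end{proof}

Set $A=2b+5$. The points that \emph{interact with $s$ at level $n$} form the set
\[
\mathcal N_n(s)=\B(s,2^{-n})\cup\Bigl\{t:\ |\Cov(W_i,W_j)|>n^{-A}\text{ for some }j\in I_n(t),\ i\in\textstyle\bigcup_{l\le n}I_l(s)\Bigr\}.
\]
Write $\B_0(s)=T$, and $\B_l(s)=\B(s,2^{-l})$ for $l\ge1$.

\begin{lemma}\label{lem:cover}
If $\kappa'>\kappa$, then $\mathcal N_n(s)$ can be covered by $O(2^{\kappa'n})$ balls of radius $2^{-n}$. If $\kappa'>\bar\kappa$ and $\eps>0$, then $\mathcal N_n(s)\cap\B_l(s)$ can be covered by $O(2^{\eps n+\kappa'(n-l)})$ such balls. Both bounds are uniform in $s\in T$ and $0\le l\le n$.
\end{lemma}

\begin{proof}
Let $t\in\mathcal N_n(s)\setminus\B(s,2^{-n})$, with witnesses $j=(n,x,y)$ and $i=(n',x',y')$. Then $i\ne j$, since otherwise $d(s,t)<4\eps_n\le2^{-n}$. So the noise does not contribute to $\Cov(W_i,W_j)$. For a fixed $c>0$, the function $f_i=c\,\E[Q(x',y')X(\cdot)]$ belongs to $\mathcal K$, and $|f_i(y)-f_i(x)|\gtrsim n^{-A}2^{-nH}$. Both $x$ and $y$ lie in $\B(t,2^{3-n})$. Hence $t\in\mathcal R(f_i,2^{3-n},A+1)$ when $n$ is large. By \eqref{count} there are $O(n^{b+1})$ possible indices $i$. The lemma now follows from the definitions of $\kappa$ and $\bar\kappa$, and from doubling.
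\end{proof}

Given $k\ge m$, let $M=M(s,t)$ be the largest $n\in[m,k]$ such that $t\in\mathcal N_n(s)$ or $s\in\mathcal N_n(t)$. If there is none, let $M=m-1$; note that $\A_t^{m,m-1}$ is the sure event.

\begin{proposition}\label{pr:two}
There is a constant $c$ such that for all $s,t\in T$ and $k\ge m\ge m_0$,
\[
\frac{\P(\A_s^{m,k}\cap\A_t^{m,k})}{\P(\A_s^{m,k})\P(\A_t^{m,k})}\le\frac{\e^{c/m}}{\max\{\P(\A_s^{m,M}),\P(\A_t^{m,M})\}}.
\]
\end{proposition}

\begin{proof}
Consider two groups of indices: all $i\in I_l(s)$ with $m\le l\le k$, and all $j\in I_n(t)$ with $M<n\le k$. For such $i$ and $j$, neither point interacts with the other at level $l\vee n$. Therefore $i\ne j$ and $|\Cov(W_i,W_j)|\le(l\vee n)^{-A}$.

Let $U$ list the variables $W$ of both groups, and let $U'$ be the vector in which the two groups keep their laws but are independent. The indices are distinct, so the noise allows us to take $\sigma_j=1/n$ in Lemma \ref{lem:comp} for an index of level $n$. By \eqref{count}, the exponent in that lemma is at most a constant times
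\[
\sum_{l,n\ge m}(ln)^{b+1}(l\vee n)^{-A}\lesssim\sum_{n\ge m}n^{-2}\lesssim\frac1m.
\]
Lemma \ref{lem:comp}, followed by Royen's inequality, yields
\[
\P(\A_s^{m,k}\cap\A_t^{m,k})\le\e^{c/m}\P(\A_s^{m,k})\P(\A_t^{M+1,k})\le\e^{c/m}\frac{\P(\A_s^{m,k})\P(\A_t^{m,k})}{\P(\A_t^{m,M})}.
\]
The same bound holds with $s$ and $t$ interchanged.
\end{proof}

The last lemma of this section relates $\bar\kappa$ to correlations. Its first assertion is a familiar form of Bessel's inequality.

\begin{lemma}\label{lem:bessel}
Suppose that $\|Y\|_2\le1$, and that $Y_1,\dots,Y_n$ satisfy $\E(Y_i^2)\le c$, $|\E(YY_i)|\ge\delta$, and $|\E(Y_iY_j)|\le\delta^2/2$ for $i\ne j$. Then $n\le2c/\delta^2$. Consequently, \eqref{decor} implies that $\bar\kappa=0$.
\end{lemma}

\begin{proof}
For suitable signs, $n^2\delta^2\le\|\sum_i\pm Y_i\|_2^2\le cn+n^2\delta^2/2$. This is the first assertion. Under \eqref{decor}, apply it to increments of $X$ divided by $r^H$. It shows that, for small $r$, an $r^a$-separated subset of $\mathcal R(f,r,A)$ has $O(|\log r|^{2A})$ points. Thus $\mathcal R(f,r,A)$ is covered by $O(|\log r|^{2A}r^{-(1-a)d_0})$ balls of radius $r$. Let $a\uparrow1$.
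\end{proof}

\section{Proof of Theorem \ref{th:main}}

We keep the notation of the previous section.

\subsection{Proof of the upper bound}
Fix $m\ge m_0$. For small $r$, let $k$ be the largest integer with $\eps_k\ge r$, so that $2^{-k}\lesssim r|\log r|^{2/H}$. By Lemma \ref{lem:disc}(b), Royen's inequality and Lemma \ref{lem:one}, there is a constant $c$ such that
\begin{align*}
\P\bigl(G_m\cap\{F^m\cap\B(z,r)\ne\varnothing\}\bigr)&\le p_{\theta+\eta}(z,2^{-k},2^{-m})\\
&\le\frac{p_{\theta+\eta}(z,r)}{p_{\theta+\eta}(z,r,2^{-k})\,p_{\theta+\eta}(z,2^{-m},1)}\lesssim|\log r|^c\,p_{\theta+\eta}(z,r).
\end{align*}
Let $\alpha>D(K,\theta+\eta)$. The strict inequality absorbs the logarithm. So there are arbitrarily fine covers $\{\B(t_i,r_i)\}$ of $K$ for which the expectation of
\[\textstyle
\mathbf 1_{G_m}\sum_ir_i^\alpha\,\mathbf 1\{F^m\cap\B(t_i,r_i)\ne\varnothing\}
\]
is arbitrarily small. By Fatou's lemma, a.s.\ on $G_m$ the set $K\cap F^m$ has dimension at most $\alpha$, and is empty if $\alpha\le0$. Both $G_m$ and $F^m$ increase with $m$, and $\P(G_m)\to1$. Lemma \ref{lem:disc} therefore gives $\dimh(K\cap\fS(\theta-\eta))\le D(K,\theta+\eta)$ a.s. Since $\theta>\eta>0$ are arbitrary and $D(K,\cdot)$ is continuous, part (1) follows.\qed

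\subsection{Proof of the lower bounds}
For a probability measure $\nu$ on $K$, define
\[
J(l,n)=\sup_{s\in T}\int_{\mathcal N_n(s)\cap\B_l(s)}\frac{\nu(\d t)}{\P(\A_t^{m_0,n})}.
\]

\begin{lemma}\label{lem:energy}
If $\gamma>0$ and $\sum_{n\ge m_0}\sum_{l=0}^n2^{\gamma l}J(l,n)<\infty$, then $\dimh(K\cap\fS(\theta))\ge\gamma$ a.s.
\end{lemma}

\begin{proof}
Fix $m\ge m_0$ and let $\nu_k(\d t)=\mathbf 1_{\A_t^{m,k}}\,\nu(\d t)/\P(\A_t^{m,k})$. Then $\E\nu_k(K)=1$. If $M(s,t)=n\ge m$, then $t\in\mathcal N_n(s)$ or $s\in\mathcal N_n(t)$. In the first case we bound the ratio in Proposition \ref{pr:two} by $\e^{c/m}/\P(\A_t^{m_0,n})$, and in the second by $\e^{c/m}/\P(\A_s^{m_0,n})$. This gives
\[
\operatorname{Var}\nu_k(K)\le v_m:=\e^{c/m}\Bigl(1+2\sum_{n\ge m}J(0,n)\Bigr)-1,
\]
and $v_m\to0$ as $m\to\infty$.

Next let $S_k=\iint(d(s,t)\vee2^{-k})^{-\gamma}\nu_k(\d s)\nu_k(\d t)$. If $l$ is the largest integer in $[0,k]$ with $t\in\B_l(s)$, then $l\le M(s,t)$ and the integrand is at most $2^{\gamma(l+1)}$. So the same argument gives
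\[
\sup_k\E S_k\lesssim2^{\gamma m}+\sum_{n\ge m}\sum_{l=0}^n2^{\gamma l}J(l,n)<\infty.
\]
By the inequalities of Chebyshev and Markov, there is a number $C_m$ such that each event $\{\nu_k(K)\ge\frac12,\ S_k\le C_m\}$ has probability at least $1-4v_m-1/m$. With at least this probability, infinitely many of these events occur. In that case a subsequence of the $\nu_k$ converges weakly, since $\nu_k(K)^2\lesssim S_k$. The limit is nonzero and has finite $\gamma$-dimensional energy. It is carried by $K\cap F^m$, because the sets $F^{m,k}$ are compact and decrease in $k$. Hence $\dimh(K\cap F^m)\ge\gamma$. Recall that $F^m\subset\fS(\theta)$, and let $m\to\infty$.
\end{proof}

The measure $\nu$ comes from a weighted version of Frostman's lemma. We adapt the usual proof by max-flow min-cut; see \cite[Chapter 4]{MP}.

\begin{lemma}\label{lem:frost}
If $0<\alpha<D(K,\theta-\eta)$, then there is a probability measure $\nu$ on $K$ such that
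\[
\int_{\B(z,2^{-n})}\frac{\nu(\d t)}{\P(\A_t^{m_0,n})}\lesssim n^b2^{-\alpha n}\qquad\forall z\in T,\ n\ge m_0.
\]
\end{lemma}

\begin{proof}
There is an $\eps>0$ such that $\sum_ir_i^\alpha p_{\theta-\eta}(t_i,r_i)>\eps$ for every cover of $K$ by balls with centers $t_i\in K$ and radii $r_i\le\eps$. Choose $j_0$ with $2^{-j_0}\le\eps$. For $j\ge j_0$ let $K_j$ be a maximal $2^{-j-1}$-separated subset of $K$. Give each point of $K_{j+1}$ a parent in $K_j$ at distance at most $2^{-j-1}$, and attach $K_{j_0}$ to a root. A ray of this tree that passes through $x\in K_j$ converges to a point of $K\cap\B(x,2^{-j})$. By compactness, every point of $K$ is the limit of a ray.

Give $x\in K_j$ the capacity $2^{-\alpha j}p_{\theta-\eta}(x,2^{-j})$. Every cutset yields a cover of $K$, so it has capacity at least $\eps$. The max-flow min-cut theorem provides a probability measure on the rays under which the mass through each vertex is at most $1/\eps$ times its capacity. Let $\nu$ be the image of this measure in $K$.

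Given $n$, take the least $j\ge j_0$ with $2^{-j}\le\eps_n$. The rays that end in $\B(z,2^{-n})$ pass through $O(n^b)$ vertices $x\in K_j$. If a ray through $x$ ends at $t$, then $\P(\A_t^{m_0,n})\ge\frac12p_{\theta-\eta}(x,2^{-j})$ by Lemma \ref{lem:disc}(a). So each of these vertices contributes $O(2^{-\alpha n})$ to the integral.
\end{proof}

\begin{proof}[Proof of part (2)]
Let $\bar\kappa<\kappa'<\alpha<D(K,\theta)$ and $0<\gamma<\alpha$. By continuity, we can choose $\eta$ with $\alpha<D(K,\theta-\eta)$. Lemmas \ref{lem:cover} and \ref{lem:frost} give, for every $\eps>0$,
\[
2^{\gamma l}J(l,n)\lesssim n^b\,2^{\eps n}\,2^{-(\alpha-\gamma)l}\,2^{-(\alpha-\kappa')(n-l)}.
\]
This is summable over $0\le l\le n$ when $\eps<\min\{\alpha-\gamma,\alpha-\kappa'\}$. Apply Lemma \ref{lem:energy}, and let $\gamma$ and $\alpha$ increase to $D(K,\theta)$.
\end{proof}

\begin{proof}[Proof of part (3)]
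Let $\kappa<\kappa'<\alpha<\dimh K$. Frostman's lemma gives a probability measure $\nu$ on $K$ with $\nu(\B(z,r))\lesssim r^\alpha$. Take $\eta=1<\theta$ and write $\Lambda=\Lambda(\theta-1)$. By Lemmas \ref{lem:one} and \ref{lem:disc}(a), $\P(\A_t^{m_0,n})\gtrsim\eps_n^\Lambda\gtrsim2^{-2\Lambda n}$. Hence, by Lemma \ref{lem:cover}, for every $u\in(0,1)$,
\[
J(l,n)\lesssim2^{2\Lambda n}\min\bigl\{2^{-\alpha l},2^{-(\alpha-\kappa')n}\bigr\}\le2^{-(1-u)\alpha l}\,2^{(2\Lambda-u(\alpha-\kappa'))n}.
\]
If $\theta$ is large, then $2\Lambda<u(\alpha-\kappa')$, and Lemma \ref{lem:energy} applies with $\gamma=(1-u)\alpha$. Let $u\downarrow0$ and $\alpha\uparrow\dimh K$.
\end{proof}

\section{Proof of Theorem \ref{th:univ}}

Write
\[
\sigma^2(h)=\E(|X(h)-X(0)|^2)=c_0h^2+\int|\e^{ih\xi}-1|^2\mu(\d\xi),
\]
where $\mu$ is the symmetric spectral measure of $X$. Let $\mu_B$ be the spectral measure of fBm, so that $\mu_B\{|\xi|>x\}=c_Hx^{-2H}$. Pitman's Abelian and Tauberian theorem \cite[Theorem 8.1.10]{BGT} states that $\sigma^2(h)\sim|h|^{2H}$ as $h\to0$ if and only if
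\begin{equation}\label{tail}
\mu\{|\xi|>x\}\sim c_Hx^{-2H}\qquad\text{as }x\to\infty.
\end{equation}
In particular,
\begin{equation}\label{tail2}
\mu\{|\xi|>x\}\lesssim x^{-2H}\quad\text{and}\quad c_0+\int_{|\xi|\le x}\xi^2\mu(\d\xi)\lesssim x^{2-2H}\qquad\forall x\ge1.
\end{equation}
In this section $\gamma=\frac12\min\{H,1-H\}$. We drop $t$ from the notation $p_\theta(t,r)$, and write $p^B_\theta$ in the case of fBm. Lemma \ref{lem:one}, with $K$ a single point, shows that $\lambda$ is continuous.

\subsection{Proof of part (1)}
Let $Q(h)=Q(0,h)$. For $0<|h'|\le|h|\le1$, split the spectrum at $x=|hh'|^{-1/2}$. By \eqref{tail2} and the Cauchy--Schwarz inequality,
\begin{equation}\label{cross}
|\Cov(Q(h),Q(h'))|\lesssim(|h'|x)^{1-H}+(|h|x)^{-H}\lesssim|h'/h|^\gamma.
\end{equation}
If $h\to0$ with $h'/h$ fixed, then this covariance tends to its value for fBm, by polarization.

Fix $\eta,\eps>0$, and let $\ell$ be a positive integer. The \emph{sample points} are the $h\in\mathcal C$ with $|h|=2^{-i/\ell}$ for an integer $i\ge0$. For these, put $W_h=Q(h)+\tau\zeta_h$, where the $\zeta_h$ are new independent standard normals. Let $E_j$ be the event that $|W_h-Q(h')|\le\eta$ whenever $h$ is a sample point with $2^{-j-1}<|h|\le2^{-j}$ and $2^{-1/\ell}\le h'/h\le1$. By \eqref{dudley}, we can choose $\ell$ large and then $\tau>0$ small so that $\P(E_j)\ge2^{-\eps}$ for all $j\ge0$, both for $X$ and for fBm. Royen's inequality gives, for both processes,
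\[
2^{-\eps n}p_\theta(2^{-n})\le\P\Bigl\{\max_{|h|>2^{-n}}|W_h|\le\theta+\eta\Bigr\}\le2^{\eps n}p_{\theta+2\eta}(2^{-n}).
\]
Compare the covariance matrices of $(W_h)_{|h|>2^{-n}}$ for the two processes. By \eqref{cross} and dominated convergence, the absolute differences of their entries sum to $o(n)$. Lemma \ref{lem:comp}, used in both directions, shows that the two middle probabilities have ratio $\e^{o(n)}$. Since $\theta,\eta,\eps$ are arbitrary and $\lambda$ is continuous, \eqref{BC} follows.\qed

\subsection{Proof of part (2)}
The upper bound follows from part (1) and Theorem \ref{th:main}(1). For the lower bound we may assume that $K\subset[0,\frac14]$. Fix $\lambda(\theta)<\beta<\alpha<\dimh K$, a number $\eta>0$, and a probability measure $\nu$ on $K$ with $\nu(\B(t,r))\lesssim r^\alpha$.

\medskip\noindent\emph{Step 1: Independent blocks.}
Let $q$ be large, with $q^\gamma\ge2$. We can write $X$ as a $C^1$ process plus $\sum_{j\ge0}X_j$, where all terms are independent and $X_j$ is a smooth stationary process whose spectral measure is the restriction of $\mu$ to $\{q^j<|\xi|\le q^{j+1}\}$. The series a.s.\ converges locally uniformly, because $\E\sup_I|X_j|\lesssim q^{-jH}\sqrt{j+1}$ on every bounded interval $I$. Define
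\[
w(u)=\begin{cases}\eta(qu)^\gamma&\text{if }0<u\le1/q,\\ \theta&\text{if }1/q<u\le1,\\ \eta u^{-\gamma}&\text{if }u>1,\end{cases}
\qquad[F]=\sup_{u\in\mathcal C\setminus\{0\}}\frac{|F(u)-F(0)|}{|u|^Hw(|u|)},
\]
and $\Phi_j(f,t)=[\,q^{jH}f(t+q^{-j}\,\cdot\,)\,]$. Since $\sum_jw(q^jh)\le\theta+4\eta$ for all $h>0$,
\begin{equation}\label{blocks}
\Phi_j(X_j,t)\le1+\eta\text{ for all large $j$}\quad\Longrightarrow\quad L(t)\le(1+\eta)(\theta+4\eta).
\end{equation}
For fixed $q$, we also have
\begin{equation}\label{weight}
|u|^Hw(|u|)\gtrsim\min\{|u|,|u|^\gamma\}.
\end{equation}

We claim that $q$ can be chosen so that
\begin{equation}\label{blockprob}
\P\{\Phi_j(X_j,t)\le1+\eta/2\}\ge2q^{-\beta}\qquad\text{for all $t$ and all large $j$}.
\end{equation}
Let $Z$ be stationary, with spectral measure $\mu_B$ restricted to $\{1<|\xi|\le q\}$. Uniformly in $q$, we have $\|Z(u)-Z(v)\|_2\lesssim\min\{1,|u-v|^H,q^{1-H}|u-v|\}$. Dudley's bound gives, for $l\ge0$,
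\[
\E\sup_{|u|\le2^l}|Z(u)-Z(0)|\lesssim\sqrt{l+1},\qquad\E\sup_{|u|\le2^{-l}/q}|Z(u)-Z(0)|\lesssim2^{-l}q^{-H}.
\]
So the part of $[Z]$ that comes from $|u|\notin[2^{-i}/q,2^i]$ has expectation $O(\sum_{l\ge i}\sqrt{l+1}\,2^{-\gamma l})$. Fix $i$, independently of $q$, so that this part is at most $1$ with probability at least $\frac12$. Let $\eta'=\min\{\theta,\eta2^{-\gamma i}\}$. The remaining range of $|u|$ splits into three intervals at $1/q$ and $1$. An fBm is the sum of $Z-Z(0)$ and an independent process. Hence the inequalities of Royen and Anderson, and scaling, give
\[
\P\{[Z]\le1\}\ge\tfrac12\,p^B_{\eta'}(2^{-i})^2\,p^B_\theta(1/q).
\]
By \eqref{BC} we can fix $q$ so that this is at least $3q^{-\beta}$. From now on, constants may depend on $q$.

By \eqref{tail}, the spectral measures of $Z_j=q^{jH}X_j(q^{-j}\,\cdot\,)$ converge weakly to that of $Z$, and they all live on $\{1\le|\xi|\le q\}$. Thus $Z_j\to Z$ in law in $C^1[-U,U]$ for every $U$. The contribution of $|u|>U$ to $[Z_j]$ tends to zero in mean as $U\to\infty$, uniformly in $j$, by the same entropy bound. In view of \eqref{weight}, $[Z_j]\to[Z]$ in law. This proves \eqref{blockprob}.

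\medskip\noindent\emph{Step 2: Cameron--Martin shifts have little effect.}
We claim that there are numbers $\ell_j$ with $\ell_j^2\log j\to0$ such that
\begin{equation}\label{lip}
\int\Phi_j(f,t)\,\pi(\d t)\le\ell_j
\end{equation}
for every probability measure $\pi\le q^{\beta j}\nu$ and every $f$ in the Cameron--Martin unit ball of $X_j$.

Fix $a\in(\beta/\alpha,1)$. For large $j$, put $h=q^{-j-1}$ and $\delta_j^2=2\varrho_a(h)+1/j$. Our hypothesis says that $\delta_j^2\log j\to0$. Write $f=\E[YX_j(\cdot)]$, where $Y$ is in the Gaussian space of $X_j$ and $\|Y\|_2\le1$. By independence, $f$ has the same increments as $\E[YX(\cdot)]$. Lemma \ref{lem:bessel} shows that a maximal $h^a$-separated subset of
\[
\bigl\{x\in[-\tfrac12,\tfrac12]:\ |f(x+h)-f(x)|\ge\delta_jh^H\bigr\}
\]
has $O(j)$ points. Let $V$ be the $2h^a$-neighborhood of these points. Then $\pi(V)\lesssim jq^{(\beta-a\alpha)j}$, which is exponentially small.

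For $t\in K$, the function $F(u)=q^{jH}f(t+q^{-j}u)$ is the Fourier transform of a complex measure on $\{1\le|\xi|\le q\}$ whose total variation is $O(1)$. Hence $|F|+|F'|\lesssim1$, and $[F]\lesssim1$ by \eqref{weight}. The multiplier $\e^{i\xi/q}-1$ does not vanish on that set of frequencies. So there is a Schwartz function $\psi$, depending only on $q$, such that
\[
F=\psi*\bigl(F(\cdot+1/q)-F\bigr).
\]
If $t\notin V$, then $|F(u+1/q)-F(u)|\le\delta_j$ for $|u|\le U_j:=q^jh^a$. It follows that $|F|+|F'|\lesssim\delta_j+U_j^{-1}$ on $[-U_j/2,U_j/2]$. By \eqref{weight}, $[F]\lesssim\delta_j+U_j^{-\gamma}$. Since $U_j$ grows exponentially, \eqref{lip} holds with $\ell_j=O(\delta_j)$.

\medskip\noindent\emph{Step 3: Survival.}
Let $\chi:[0,\infty]\to[0,1]$ equal $1$ up to $1+\eta/2$, vanish from $1+\eta$ on, and be linear in between. Fix a large $j_0$ and set $\pi_{j_0}=\nu$. Given $\pi_j$, put
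\[
m_j=\int\chi(\Phi_j(X_j,t))\,\pi_j(\d t).
\]
Stop if $m_j<q^{-\beta}$. Otherwise let $\pi_{j+1}(\d t)=m_j^{-1}\chi(\Phi_j(X_j,t))\,\pi_j(\d t)$.

As long as it is defined, $\pi_j$ is a probability measure that depends only on $X_0,\dots,X_{j-1}$ and satisfies $\pi_j\le q^{\beta j}\nu$. Condition on those processes. Then $m_j$ has mean at least $2q^{-\beta}$, by \eqref{blockprob}. As a function of $X_j$ it is $(2\ell_j/\eta)$-Lipschitz in the Cameron--Martin directions, by \eqref{lip} and because $\Phi_j(\cdot,t)$ is a seminorm. By Gaussian concentration, the probability of stopping at step $j$ is at most $2\exp(-c/\ell_j^2)$. This is less than $j^{-2}$ for large $j$.

So, with probability $1-O(1/j_0)$, we never stop. On that event the decreasing compact sets
\[
\{t\in K:\ \Phi_i(X_i,t)\le1+\eta\text{ for }j_0\le i\le j\}
\]
are all nonempty, since they carry $\pi_{j+1}$. Let $j_0\to\infty$ and use \eqref{blocks}: a.s., some $t\in K$ has $L(t)\le(1+\eta)(\theta+4\eta)$. Since $\lambda$ is continuous, we may apply this with a slightly smaller $\theta$ and a small $\eta$. We conclude that for every nonrandom compact set $K$,
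\begin{equation}\label{hit}
\dimh K>\lambda(\theta)\quad\Longrightarrow\quad K\cap\fS(\theta)\ne\varnothing\text{ a.s.}
\end{equation}

\medskip\noindent\emph{Step 4: Dimension.}
We finish with the standard codimension argument. Let $0<\delta<\dimh K-\lambda(\theta)$, and let $\Pi\subset[0,1]$ be the limit set of dyadic fractal percolation with retention probability $2^{-\delta}$, independent of $X$. By a theorem of Hawkes \cite[Theorem 9.5]{MP}, $\Pi$ a.s.\ misses any given set of dimension less than $\delta$, while $\dimh(K\cap\Pi)>\lambda(\theta)$ with positive probability. Apply \eqref{hit} to $K\cap\Pi$ and use Fubini's theorem. For almost every path of $X$, the set $\Pi$ meets $K\cap\fS(\theta)$ with positive probability. Therefore $\dimh(K\cap\fS(\theta))\ge\delta$ a.s.\qed

\subsection{Proof of part (3)}\label{ss:sharp}
We first record an obstruction to slow points. Let $X(t)=\int\e^{it\xi}\widehat X(\d\xi)$ be a continuous stationary Gaussian process. Choose a Schwartz function $\psi$ such that $\widehat\psi(x)=\int\e^{ixu}\psi(u)\,\d u$ equals $1$ for $|x|\le\frac1{16}$ and vanishes for $|x|\ge\frac18$. If $0<\ell\le1$ and $\xi_0\ell\ge1$, then
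\begin{equation}\label{extract}
\int[X(t+\ell u)-X(t)]\,\e^{-i\xi_0\ell u}\psi(u)\,\d u=\int\e^{it\xi}\,\widehat\psi(\ell(\xi-\xi_0))\,\widehat X(\d\xi).
\end{equation}
For continuous versions, this holds a.s.\ for all $t$ at once. By the Borel--Cantelli lemma, $X$ grows at most linearly. So at a two-sided slow point $t$, we have $|X(t+h)-X(t)|=O(|h|^H+|h|)$ for all $h\in\R$. Consequently,
\begin{equation}\label{obstruct}
\text{at a two-sided slow point, \eqref{extract} is $O(\ell^H)$, uniformly in $\ell$ and $\xi_0$.}
\end{equation}

Now choose nondecreasing positive integers $b_n\to\infty$ such that $b_{2n}^4\le\min\{\log n,\inf_{h\le2^{-n}}\omega(h)\}$ for large $n$. For each large $n$, cut $(2^n,2^{n+1}]$ into $b_n$ equal intervals. Spread the $\mu_B$-mass of each of them uniformly over the concentric interval of length $2^{n-\sqrt n}$. Add an atom at $2^n$ of mass $2^{-2nH}b_n^3/\log n$. Extend the result symmetrically to a finite measure $\mu$, and let $X$ be the stationary Gaussian process with spectral measure $\mu$. Since $b_n\to\infty$ and $b_n^3/\log n\to0$, \eqref{tail} holds. Hence $\sigma^2(h)\sim|h|^{2H}$.

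Let $2^{-n-1}<h\le2^{-n}$ and $t\ge h^a$. The covariance in the definition of $\varrho_a$ equals
\[
\int\e^{it\xi}|\e^{ih\xi}-1|^2\mu(\d\xi)=\int\bigl(2\e^{it\xi}-\e^{i(t+h)\xi}-\e^{i(t-h)\xi}\bigr)\mu(\d\xi).
\]
By \eqref{tail2}, the blocks $\{2^l\le|\xi|<2^{l+1}\}$ with $|l-n|>\sqrt n$ contribute $O(h^{2H}2^{-4\gamma\sqrt n})$. In the other blocks, the intervals have total mass $h^{2H}2^{O(\sqrt n)}$ and lengths $2^{n-O(\sqrt n)}$. The second form of the integral shows that they contribute at most $h^{2H}2^{-(1-a)n+O(\sqrt n)}$. The atoms in these blocks contribute $O(h^{2H}b_{2n}^3/\log n)$. Thus $\varrho_a(h)=O(\omega(h)/\log\log(1/h))$.

Finally take $\xi_0=2^n$ and $\ell=b_n2^{-n}$. For large $n$, the atom at $2^n$ is the only part of $\mu$ within $2^n/(8b_n)$ of $2^n$. So \eqref{extract} equals $c_n\e^{i2^nt}$, where $c_n=\widehat X(\{2^n\})$. The variables $|c_n|^2$ are independent and exponentially distributed, with means $2^{-2nH}b_n^3/\log n$. Hence $\P\{|c_n|^2\ge2^{-2nH}b_n^3\}=1/n$, and a.s.\ infinitely many of these events occur. By \eqref{obstruct}, a single two-sided slow point would force $|c_n|^2=O(2^{-2nH}b_n^{2H})$. So there is none.\qed

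\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:ss}]
Self-similarity gives \eqref{holder}. Suppose first that $\sigma^2(t)=\E(|X(t)-X(0)|^2)$ is $C^2$ away from the origin. The covariance in \eqref{decor} is a mixed second difference of $\sigma^2/2$. If $R=d(t,t')\ge4r$, rescale so that $R=1$ and apply the mean value theorem. This bounds the covariance by
\begin{equation}\label{second}
O\bigl(R^{2H}(r/R)^2\bigr)=O\bigl(r^{2H}(r/R)^{2-2H}\bigr).
\end{equation}
So \eqref{decor} holds and $\bar\kappa=0$. This applies in particular to fBm on $\R$.

For each field in the corollary, including the sheets, the increments along every axis-parallel line in $T$ are those of a bounded multiple of fBm. This implies \eqref{holder}, and we claim that it also implies $\bar\kappa\le N-1$. Let $f\in\mathcal K$ and $\delta=|\log r|^{-A}$, and take a grid in $T$ whose mesh is about $c\delta^{1/H}r$, with $c$ small. If $t\in\mathcal R(f,r,A)$, then the H\"older continuity of $f$ provides two grid points within $2r$ of $t$ at which the values of $f$ differ by at least $\delta r^H/2$. Join them by $N$ segments on grid lines. Along one segment, $f$ changes by at least $\delta r^H/(2N)$. So, for small $r$, the point $t$ lies within $O(r)$ of the set $\mathcal R(f|_\ell,4r,A+1)$ for some grid line $\ell$. By the one-dimensional case, each such set is covered by $r^{-o(1)}$ balls of radius $r$, uniformly in $\ell$. Only $(R/r)^{N-1}r^{-o(1)}$ grid lines pass within $O(r)$ of a ball of radius $R\ge r$. This proves the claim.

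All assertions now follow from Theorem \ref{th:main} and \eqref{BC}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kpz}]
Let $V$ solve $\partial_tV=\partial_x^2V+\dot W$ on $\R$, started from $2^{-1/2}$ times an independent two-sided Brownian motion. Its space-time increments are stationary, with variance
\[
\sigma^2(t,x)=\int\frac{1-\e^{-\xi^2|t|}\cos\xi x}{2\pi\xi^2}\,\d\xi=\tfrac12\E\bigl|x+\sqrt{2|t|}\,g\bigr|,
\]
where $g$ is standard normal. This function is smooth away from the origin and homogeneous of degree one under parabolic scaling. So \eqref{BC} and \eqref{second} hold in the parabolic metric with $H=\frac12$. The former defines $\lambda$, and $\lambda\le\Lambda$. By Theorem \ref{th:main}, $V$ satisfies \eqref{formula}.

Let $v$ solve the additive equation on the circle, from zero initial data and with the same noise as $u$. We may assume that $K$ lies over the interior of a short arc, and drive $V$ by the same noise over that arc. There $v-V$ solves the heat equation, so it is smooth for $t>0$. Hairer and Pardoux \cite[Corollary 1.11]{HP} prove that for every $\eps>0$, at every random space-time point $z$ with positive time,
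\[
u(z')-u(z)=u(z)\bigl(v(z')-v(z)\bigr)+O\bigl(d(z,z')^{1-\eps}\bigr)\qquad\text{as }z'\to z.
\]
By measurable selection, this holds a.s.\ at all such points. Now $u$ is strictly positive \cite{Mueller} and locally H\"older continuous of every parabolic order below $\frac12$. Taylor's formula shows that $\log u$, $v$ and $V$ have the same function $L$ on $K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fourier}]
The condition on $\sum_{k\ge n}a_k^2$ gives \eqref{holder}.

(1) We may assume that $\eps\le\min\{1-H,\frac12\}$. For $f\in\mathcal K$, Parseval's identity gives
\[
\int_{-2r}^{2r}\int_0^{2\pi}|f(t+u)-f(t)|^2\,\d t\,\d u\lesssim r\sup_k\,a_k^2\min\{1,k^2r^2\}\lesssim r^{1+2H+2\eps}.
\]
Let $\delta=|\log r|^{-A}$. By H\"older continuity, each point of an $r$-separated subset of $\mathcal R(f,r,A)$ yields a square of side $c\delta^{1/H}r$ on which the integrand is at least $\delta^2r^{2H}/4$. These squares are disjoint. So the subset has $O(\delta^{-2-2/H}r^{2\eps-1})$ points, and $\kappa\le1-2\eps$. Apply Theorem \ref{th:main}(3).

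(2) Let $M_j=\lceil4^{(j+1)\sup_{k\ge2^j}\eps_k}\rceil$, so that $M_j=\e^{o(j)}$. For large $j$, let $a_k=2^{-jH}M_j^{-1/2}$ when $2^j\le k<2^j+M_j$. Let all other $a_k$ vanish. Both conditions on $(a_k)$ hold. With $\xi_0=2^j$ and $\ell=2^{-j}$, the modulus of \eqref{extract} is $2^{-jH-1}|P_j(t)|$, where
\[
P_j(t)=M_j^{-1/2}\sum_{0\le k<M_j}(g_{2^j+k}-ig'_{2^j+k})\,\e^{ikt}.
\]
By \eqref{obstruct}, $\sup_j|P_j(t)|<\infty$ at a two-sided slow point. Since $\E\sup_t|P_j'(t)|\lesssim M_j^2$, with probability $1-O(1/n)$ all $P_j$ with $j\le n$ have Lipschitz constant at most $C_n=n^2\max_{j\le n}M_j^2=\e^{o(n)}$. For fixed $t$, the $P_j(t)$ are independent, identically distributed, nondegenerate complex normals. A union bound over a grid of mesh $1/C_n$ shows that for every $c>0$ there is a $c'>0$ such that
\[\textstyle
\P\{\exists t:\ \sup_j|P_j(t)|\le c\}\lesssim n^{-1}+C_n\e^{-c'n}.
\]
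Let $n\to\infty$.

(3) By the prime number theorem, $\sum_{k>x}a_k^2\sim1/(\pi x)$. This is \eqref{tail} for Brownian motion. So $X$ satisfies \eqref{BC} with the Brownian exponent, by Theorem \ref{th:univ}(1). The proof of (1) applies to every $\eps<\frac12$, and therefore $\kappa=\bar\kappa=0$. The one-sided Brownian exponent is strictly decreasing and satisfies $\lambda(1)=1$ \cite{Davis,GP}. Parts (1) and (2) of Theorem \ref{th:main}, with $K=[0,2\pi]$, complete the proof.
\end{proof}

\end{document}
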